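\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\rs}{\sqrt{\mathfrak s}\,}
\newcommand{\dv}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\lift}{\mathfrak R}
\newcommand{\bU}{\mathbf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
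\newcommand{\eps}{\varepsilon}

\title{\bf Hadamard Well-posedness of MHD Contact Discontinuities and the Zero Surface Tension Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contact discontinuities in three-dimensional ideal compressible magnetohydrodynamics (MHD) with surface tension coefficient $\s\ge0$. No Rayleigh--Taylor sign condition is imposed. For $\s>0$ we prove that the free boundary problem is locally well-posed in the sense of Hadamard in $H^m$ for every integer $m\ge3$, with no loss of derivatives. For $m\ge4$ this holds for all $\s\in[0,1]$ on a time interval independent of $\s$, and the solution depends continuously on the data and on $\s$ in the top norm. This justifies the zero surface tension limit, whose sharp rate in $L^2$ we also determine. The main step is an $L^2$ estimate for the linearized problem that is uniform in $\s$.
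\end{abstract}

\tableofcontents

\section{Introduction}

Let two inviscid, compressible, perfectly conducting fluids fill regions $\Omega^\pm(t)\subset\R^3$ that meet along a moving surface $\Sigma(t)$. In each region the pressure $p$, velocity $v$, magnetic field $H$ and entropy $S$ obey the equations of ideal MHD,
\begin{subequations}\label{MHD}
\begin{align}
&\lambda D_tp+\nabla\cdot v=0,\\
&\rho D_tv+\nabla q-H\cdot\nabla H=0,\\
&D_tH-H\cdot\nabla v+H\,\nabla\cdot v=0,\label{ind}\\
&D_tS=0,
\end{align}
\end{subequations}
with the initial constraint $\nabla\cdot H=0$. Here $D_t=\p_t+v\cdot\nabla$, $q=p+\frac12|H|^2$, $\rho=\rho^\pm(p,S)$ is the density, and $\lambda=\rho^{-1}\p_p\rho$. The surface is a \emph{contact discontinuity} if
\begin{equation}\label{BC}
H\cdot n\ne0,\qquad [p]=\s\cH,\qquad [v]=[H]=0,\qquad \mathcal V=v\cdot n\qquad\text{on }\Sigma(t).
\end{equation}
In \eqref{BC}, $n$ is the unit normal pointing into $\Omega^+(t)$, $\mathcal V$ the normal speed, $\cH$ twice the mean curvature, $[f]=f^+-f^-$, and $\s\ge0$ the coefficient of surface tension. See \cite[Appendix A]{TW} for a derivation.

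For $\s=0$, {\sc Morando--Trakhinin--Trebeschi} \cite{MTT15,MTT18} constructed planar contact discontinuities under the Rayleigh--Taylor sign condition. {\sc Trakhinin--Wang} \cite{TW} treated three dimensions for fixed $\s>0$, without a sign condition. Their Nash--Moser scheme takes data in $H^{m+3/2}$, $m\ge12$, to solutions in $H^{m-6}$, on a time interval that depends on $\s$. They asked whether this loss could be reduced by a direct energy method like that of {\sc Stevens} \cite{St}. Afterwards {\sc Wang--Xin} \cite{WX} removed the sign condition for $\s=0$ and polytropic gases. Working in Lagrangian coordinates, they obtained unique solutions bounded in $H^m$, $m\ge4$, with no loss. To our knowledge, removing the loss for $\s>0$, continuous dependence in the norm of the data, and the limit $\s\to0$ have remained open.

More is known in neighbouring problems. For incompressible flows with the magnetic field tangent to the interface, the limit $\s\to0$ was justified under a sign or non-collinearity condition by {\sc Gu--Luo--Zhang} \cite{GLZ} and {\sc Liu--Xin} \cite{LX}. {\sc Zhang} \cite{Z} constructed compressible current-vortex sheets with surface tension without Nash--Moser iteration. For compressible liquids with no magnetic field, {\sc Luo--Zhang} \cite{LZ} recently proved Hadamard well-posedness under the sign condition.

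We prove that \eqref{MHD}--\eqref{BC} is well-posed in $H^m$, without loss, for all integers $m\ge3$ when $\s>0$, and uniformly in $\s\in[0,1]$ when $m\ge4$. The constitutive laws are general and may differ in the two fluids.

The difficulty lies in the boundary integrals that pair the perturbation $\psi$ of the interface with traces of the solution. In \cite{TW} they are controlled by surface tension, so the constants blow up as $\s\to0$. We use instead an idea of {\sc Wang--Xin}: a transversal magnetic field controls the trace of the fluid displacement. We carry it out in graph coordinates, where surface tension is easy to handle, with the help of two facts. First, the jump of the normal derivative of $v$ is parallel to $H$; for a polytropic gas with $\s=0$ it vanishes \cite{MTT15,WX}. As a result only the traces of the pressure and velocity perturbations are paired with $\psi$. Second, the derivatives of exactly these two quantities along $H$ are material derivatives, and so can be integrated by parts in time.

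We also borrow the good unknown of {\sc Alinhac} \cite{A}, a regularizing change of variables as in {\sc Lannes} \cite{L}, and the recovery of normal derivatives from transversality \cite{YM,MTT15,TW}. Smooth solutions are built by making the boundary noncharacteristic, as in {\sc Schochet} \cite{Sc}, and by adding to the equation of the front the fourth-order term used in \cite{TW}. The approximation of the data follows the pattern of {\sc Rauch--Massey} \cite{RM}.

Section \ref{s2} states the results. Section \ref{s3} contains the linear estimate, and \S\ref{s4} the high-order nonlinear estimate. Smooth solutions are constructed in \S\ref{s5}, and the proofs are completed in \S\ref{s6}. Appendix \ref{sA} deals with the initial data.

\section{Nonlinear Problem and Main Result}\label{s2}

\subsection{Free Boundary Problem}

We take $\Sigma(t)=\{x_1=\varphi(t,x')\}$ and $\Omega^\pm(t)=\{x_1\gtrless\varphi\}$. Primes denote the components $2,3$. Then
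\[
\cH(\varphi)=\nabla'\cdot\mathfrak f(\nabla'\varphi),\qquad \mathfrak f(z)=z/\sqrt{1+|z|^2}.
\]
The functions $\rho^\pm$ are smooth on open sets $\mathcal O^\pm\subset\R^2$, on which $\rho^\pm>0$ and $\p_p\rho^\pm>0$. For $U=(p,v,H,S)$ and $\p_0=\p_t$, system \eqref{MHD} reads $\sum_{i=0}^3A_i(U)\p_iU=0$. The matrices are symmetric, with $A_0=\operatorname{diag}(\lambda,\rho I_3,I_3,1)$ and
\[
A_iX\cdot X=v_i\,A_0X\cdot X+2(X_p+H\cdot X_H)X_{v_i}-2H_i\,X_H\cdot X_v\qquad(i=1,2,3).
\]
At infinity $U$ tends to constant states $\bar U^\pm=(\bar p,\bar v,\bar H,\bar S^\pm)$ with $\bar v_1=0$ and $\bar H_1\neq0$.

\subsection{Reformulated Problem in a Fixed Domain}

Put $\Omega^\pm=\{\pm x_1>0\}$, $\Omega=\Omega^+\cup\Omega^-$ and $\Sigma=\{x_1=0\}$. Fix $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and fix $\delta>0$. Define
\[
\lift g=\chi\big(\delta x_1(1-\Delta')^{1/2}\big)g,\qquad \Psi=\lift\varphi,\qquad \Phi=x_1+\Psi,\qquad N=(1,-\nabla'\Psi).
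\]
On $\Sigma$ we have $\Psi=\varphi$ and $\p_1^j\Psi=0$ for $j\ge1$. Since $|\p_1\Psi|\le C\delta\|\varphi\|_{H^3}$, a small $\delta$ makes $\p_1\Phi\ge\frac12$ for any given bounded set of interfaces. Replace $U$ by $U(t,\Phi,x')$. Then $\p_i$ becomes
\[
\p_i^\Phi=\p_i-\frac{\p_i\Psi}{\p_1\Phi}\,\p_1\qquad(i=0,\dots,3),
\]
these operators commute, and the problem becomes
\begin{subequations}\label{P}
\begin{alignat}{2}
&\mathbb L(U,\Phi):=\textstyle\sum_iA_i(U)\p_i^\Phi U=0&\qquad&\text{in }\Omega,\label{Pa}\\
&[p]=\s\cH(\varphi),\quad [v]=0,\quad[H]=0&&\text{on }\Sigma,\label{Pb}\\
&\p_t\varphi=v^+\cdot N&&\text{on }\Sigma,\label{Pc}\\
&(U,\varphi)=(U_0,\varphi_0)&&\text{at }t=0.
\end{alignat}
\end{subequations}
The constraint $\nabla^\Phi\cdot H=0$ is propagated, by \eqref{id2} below. We do not need to assume it.

\subsection{Main Result}

Let $\bU=(U-\bar U,\varphi,\rs\nabla'\varphi)$, and let $\mathbf H^k=H^k(\Omega)\times H^k(\Sigma)\times H^k(\Sigma)$. Set
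\[
E_m(t)=\sum_{j=0}^m\|\p_t^j\bU(t)\|_{\mathbf H^{m-j}},\qquad X^m_T=\bigcap_{j=0}^mC^j([0,T];\mathbf H^{m-j}).
\]
If $U_0-\bar U\in H^m(\Omega)$ and $\varphi_0\in H^m(\Sigma)$ with $m\ge3$, then \eqref{Pa} and \eqref{Pc} determine recursively the formal time derivatives
\[
U_{(k)}=\p_t^kU(0)\in H^{m-k}(\Omega),\qquad \varphi_{(k)}=\p_t^k\varphi(0)\in H^{m-k}(\Sigma),\qquad 1\le k\le m.
\]
By the Sobolev product rules they depend continuously on the data.

\begin{definition}
Such a datum is \emph{$m$-admissible} for $\s$ if
\begin{itemize}
\item[(i)] $(p_0,S_0)^\pm$ take values in compact sets $\mathcal K^\pm\subset\mathcal O^\pm$, and for some $\kappa>0$ we have $\p_1\Phi_0\ge\kappa$ in $\Omega$ and $|H_0\cdot N_0|\ge\kappa$ on $\Sigma$;
\item[(ii)] the formal time derivatives of \eqref{Pb} of order at most $m-1$ hold at $t=0$;
\item[(iii)] $E_m(0)<\infty$.
\end{itemize}
\end{definition}

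Conditions (ii) and (iii) are necessary for a solution in $X^m_T$. By a solution we always mean one that satisfies (i) uniformly in time.

\begin{theorem}\label{main}
Let $0\le\s\le1$ and let $m\ge3$ be an integer, with $(m,\s)\neq(3,0)$.
\begin{itemize}
\item[\rm(a)] For every $m$-admissible datum, \eqref{P} has a unique solution $\bU\in X^m_T$, and $\sup_{[0,T]}E_m\le C$. One can take
\[
T=c_3(1+|\log\s|)^{-1/2}\quad\text{if }\s>0,\qquad\qquad T=c_4\quad\text{if }m\ge4 .
\]
The constant $c_k>0$ depends only on $\kappa$, $\mathcal K^\pm$ and a bound for $E_k(0)$. The constant $C$ depends only on $m$, $\kappa$, $\mathcal K^\pm$ and a bound for $E_m(0)$. None of them depends on $\s$.
\item[\rm(b)] Let $\s_n\to\s$ in $[0,1]$, and let $\bU_n$ be the solutions with data that are $m$-admissible for $\s_n$. If $\p_t^j\bU_n(0)\to\p_t^j\bU(0)$ in $\mathbf H^{m-j}$ for $0\le j\le m$, then $\bU_n\to\bU$ in $X^m_T$.
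\item[\rm(c)] If $m\ge4$ and $T=c_4$, two such solutions with coefficients $\s,\hat\s$ satisfy on $[0,T]$
\[
\|U-\hat U\|_{L^2}+\|\varphi-\hat\varphi\|_{L^2}\le C\big(\|U_0-\hat U_0\|_{L^2}+\|\varphi_0-\hat\varphi_0\|_{H^1}+|\s-\hat\s|\big).
\]
\end{itemize}
\end{theorem}

\begin{corollary}[Zero surface tension limit]\label{cor}
Let $m\ge4$, and let $\bU\in X^m_T$ be the solution for a datum that is $m$-admissible for $\s=0$. Then $\bU$ is the limit in $X^m_T$ of solutions with positive coefficients $\s_n\to0$.

Suppose in addition that $(U_0-\bar U,\varphi_0)\in H^\infty$ and that $H_0$ is divergence free. Then for every small $\s>0$ there is a divergence-free $m$-admissible datum at distance $O(\s)$ in each Sobolev norm. The corresponding solutions satisfy
\[
\sup_{[0,T]}\big(\|U^\s-U\|_{L^2}+\|\varphi^\s-\varphi\|_{L^2}\big)\le C\s .
\]
Unless $\varphi\equiv0$, the left side is also bounded below by $c\,\s$ for small $\s$.
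\end{corollary}

\begin{remark}
After the change of coordinates, the data in the main theorem of \cite{TW} are $(m+1)$-admissible. Their solutions therefore lie in $H^{m+1}$ rather than $H^{m-6}$. For $\s=0$, Theorem \ref{main} adds to \cite{WX} general constitutive laws, strong continuity in time, and continuous dependence. No integer below $3$ can be expected, since {\sc An--Chen--Yin} \cite{ACY} showed that \eqref{MHD} is ill-posed in $H^2(\R^3)$ even without an interface.
\end{remark}

\begin{remark}
We do not settle the case $(m,\s)=(3,0)$, nor do we treat fractional exponents. The estimate of \S\ref{s4} is uniform in $\s$ also for $m=3$, but it involves the $L^\infty$ norm of the second derivatives of $\varphi$. The $H^3(\R^2)$ norm just fails to control this, which is the only source of the logarithm in (a).
\end{remark}

\subsection{Notation and Calculus Inequalities}

\begin{itemize}
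\item[(i)] $\|\cdot\|_r$ and $|\cdot|_r$ are the norms of $H^r(\Omega)$ and $H^r(\Sigma)$, and $d\mu=\p_1\Phi\,dx$. We write $D=(\p_t,\nabla)$, and $\p^\alpha$ for $D^\alpha$ when $\alpha_1=0$. \emph{Smooth} means that $\bU\in X^k_T$ for all $k$.
\item[(ii)] From now on $D_t=\p_0^\Phi+v\cdot\nabla^\Phi$, which equals $\p_t+v'\cdot\nabla'$ on $\Sigma$. Also
\[
B=H\cdot\nabla^\Phi,\quad H_N=H\cdot N,\quad \dv=\nabla^\Phi\cdot H,\quad \widetilde A_1=A_1-\textstyle\sum_{i=0,2,3}\p_i\Psi\,A_i .
\]
\item[(iii)] A state is \emph{nondegenerate with constant $K_0$} if $|(U,DU,D\Psi)|\le K_0$, $\p_1\Phi\ge1/K_0$, $(p,S)$ is at distance at least $1/K_0$ from the complement of $\mathcal O^\pm$, and in the layer $\Lambda=\{|x_1|\le1/K_0\}$
\begin{equation}\label{layer}
|H_N|\ge1/K_0,\qquad |X|\le K_0\big(|\widetilde A_1X|+|N\cdot X_H|+|X_S|\big)\quad\text{for all }X\in\R^8 .
\end{equation}
\item[(iv)] $L(t)=1+\|D^2\Psi(t)\|_{L^\infty}$ and $\bar E_m(t)=\sup_{[0,t]}E_m$.
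\end{itemize}

On $\Sigma$ the kernel of $\widetilde A_1$ is $\{(0,0,aN,b):a,b\in\R\}$. Moreover $E_3$ controls the $C^{1/2}$ norm of $(U,D\Psi)$. Hence an admissible datum is nondegenerate, with $K_0$ depending only on $\kappa$, $\mathcal K^\pm$ and $E_3(0)$.

We shall use the identities
\begin{equation}\label{id1}
\begin{gathered}
\p_1\Phi\,\p_i^\Phi f=\p_i(\p_1\Phi f)-\p_1(\p_i\Psi f),\\
\p_1\Phi\,\dv=N\cdot\p_1H+\p_1\Phi\,\nabla'\cdot H'=\p_1H_N+\nabla'\cdot(\p_1\Phi H').
\end{gathered}
\end{equation}
The induction equation \eqref{ind} gives
\begin{equation}\label{id2}
D_t\dv=-\dv\,\nabla^\Phi\cdot v,\qquad D_tB-BD_t=-(\nabla^\Phi\cdot v)B .
\end{equation}
Its normal component on $\Sigma$ and its jump give, respectively,
\begin{equation}\label{id3}
N\cdot D_tH=N\cdot(H'\cdot\nabla')v-H_N\nabla'\cdot v',\qquad H_N[\p_1v]=\big(N\cdot[\p_1v]\big)H .
\end{equation}

The lifting satisfies
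\begin{equation}\label{lift}
\|\lift g\|_{r+1/2}\lesssim|g|_r,\qquad \|\lift g\|_{L^2_{x_1}L^\infty_{x'}}\lesssim|g|_{1/2},\qquad\|\nabla\lift g\|_{L^2_{x_1}L^\infty_{x'}}\lesssim|g|_{3/2}.
\end{equation}
The first bound follows from Plancherel's theorem. For the others, note that $|\lift g|\lesssim\int_{|\xi|\le2/(\delta|x_1|)}|\hat g|\,d\xi$, and apply Hardy's inequality in the variable $1/|x_1|$.

Next, $\int_{\R^2}(1+|\xi|^2)^{-1}(1+\s|\xi|^2)^{-1}d\xi\lesssim1+|\log\s|$. As in \cite{BG}, the Cauchy--Schwarz inequality then yields
\begin{equation}\label{Lbound}
L\le1+C(1+|\log\s|)^{1/2}E_3,\qquad L\le1+CE_4 .
\end{equation}

A \emph{monomial} is a product of a smooth function of $(U,D\Psi)$ with factors $D^jU$ and $D^{j+1}\Psi$, $j\ge1$, at least one of which is a derivative of $U$. Both kinds of factor have \emph{weight} $j$, and weights add.

\begin{lemma}\label{prod}
Let $m\ge3$. Consider a state that is nondegenerate with constant $K_0$ and has $E_3+E_{m-1}\le K$. Let $C=C(m,K_0,K)$.
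\begin{itemize}
\item[\rm(i)] A monomial $F$ of weight $m+1$ containing no derivative of order above $m$ satisfies $\|F\|_0\le CLE_m$.
\item[\rm(ii)] Let $Q$ be a smooth function of $\nabla'\varphi$ times at least two factors $\p^\beta\nabla'\varphi$, of weights $|\beta|\ge1$ adding up to $m+1$. Then $\rs|Q|_0\le CLE_m$.
\item[\rm(iii)] Let $|\alpha|=m$, $0<\beta<\alpha$ and $g_\beta=\p^{\alpha-\beta}v'\cdot\nabla'\p^\beta\varphi$. Then $|g_\beta|_0\le CE_m$. If $|\beta|\ge2$, also $\rs|g_\beta|_1\le CE_m$.
\end{itemize}
In {\rm(i)} and {\rm(ii)} the factor $L$ can be omitted if the total weight is $m$.
\end{lemma}

\begin{proof}
In (i) and (ii) we bound a factor of largest weight $j$ by $E_m$, and the other factors by $K$ or $L$.

(i) If $j=m$, that factor is $D^mU$, and the other one is bounded by $K_0+L$. If $j=m-1$, it is $D^{m-1}U\in L^2\cap L^6$ or $D^m\Psi\in L^2\cap L^3$. The rest is then $D^2U\in L^6$, or $D^3\Psi\in L^3$, or a product of factors of weight one, which lies in $L^6$. The pair $D^m\Psi\,D^3\Psi$ does not occur, so H\"older's inequality applies. If $j\le m-2$, the largest factor is in $H^{3/2}$ and the second largest in $H^{1/2}\subset L^2\cap L^3$. All others have weight at most $\max(1,m-3)$ and lie in $H^{3/2}$. Since $H^{3/2}\subset L^r$ for $2\le r<\infty$, this suffices.

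(ii) If $j=m$, the other factor is bounded by $L$. If $j=m-1$ and the rest has only factors of weight one, these lie in $H^1$, and so does $\rs$ times the largest factor. If $j=m-1$ and the other factor has weight two, apply $\s^{1/4}\|f\|_{L^4}\lesssim|f|_0+\rs|f|_1$ to both. If $j\le m-2$, attach $\rs$ to the second largest factor; then every factor is in $H^1$.

When the total weight is $m$, the cases that used $L$ do not arise.

(iii) For $|g_\beta|_0$ use $L^\infty\cdot L^2$ if $|\beta|=m-1$, and $H^{1/2}\cdot H^1\subset L^2$ otherwise. For $\rs|g_\beta|_1$ use $H^{3/2}\cdot H^1\subset H^1$. In each case one of the two factors is bounded by $K$.
\end{proof}

\section{Uniform Estimate for the Linearized Problem}\label{s3}

In this section $(U,\varphi)$ is a smooth solution on $[0,T]$, $T\le1$, which is nondegenerate with constant $K_0$ and has $E_3\le K$. Constants $C_0$ depend only on $K_0$ and $E_3(0)$. Constants $C_1$ may also depend on $K$. Neither depends on $\s\in[0,1]$.

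\subsection{Linearization}

Let $V=(\dot p,\dot v,\dot H,\dot S)$ and $\dot q=\dot p+H\cdot\dot H$, and suppose that
\begin{equation}\label{lin}
\textstyle\sum_iA_i(U)\p_i^\Phi V=F\qquad\text{in }\Omega .
\end{equation}
By \eqref{id1},
\begin{equation}\label{energy}
\frac{d}{dt}\int_\Omega A_0V\cdot V\,d\mu=\int_\Sigma[\widetilde A_1V\cdot V]+O\big(C_0(\|V\|_0+\|F\|_0)\|V\|_0\big).
\end{equation}
Here $[\widetilde A_1V\cdot V]=2[\dot q\,\dot v\cdot N-H_N\dot H\cdot\dot v]=2\cT(V)$, with
\begin{equation}\label{flux}
\cT(V)=[\dot p]\,\dot v^+\cdot N+[\dot H]\cdot\big((\dot v^+\cdot N)H-H_N\dot v^+\big)+[\dot v]\cdot\big(\dot q^-N-H_N\dot H^-\big).
\end{equation}
Linearizing \eqref{Pb} in terms of the good unknown leads to
\begin{equation}\label{jumps}
[\dot p]=\hh-\psi[\p_1p],\qquad[\dot v]=-\psi[\p_1v],\qquad[\dot H]=-\psi[\p_1H],
\end{equation}
where $\psi$ is the perturbation of $\varphi$ and $\hh$ that of $\s\cH$. By \eqref{id3}, $[\dot v]$ is parallel to $H$. Since
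\begin{equation}\label{cancel}
H\cdot(\dot q^-N-H_N\dot H^-)=H_N\,\dot p^-,
\end{equation}
the trace of $\dot H$ drops out:
\begin{equation}\label{flux2}
\cT(V)=\hh\,\dot v^+\cdot N+\psi(c^+\cdot\dot v^++c^-\dot p^-),\quad c^+=H_N[\p_1H]-[\p_1q]N,\quad c^-=-N\cdot[\p_1v].
\end{equation}

We therefore consider \eqref{lin} together with the following relations on $\Sigma$:
\begin{equation}\label{linbc}
\begin{gathered}
D_t\psi=\dot v^\pm\cdot N+g^\pm,\qquad \hh=\s\nabla'\cdot(\ba\nabla'\psi+R)+\varpi,\\
\cT(V)=\hh\,D_t\psi+\psi(c^+\cdot\dot v^++c^-\dot p^-)+e .
\end{gathered}
\end{equation}
The matrix $\ba$ is symmetric, and we assume that
\[
C_0^{-1}\le\ba\le C_0,\quad |D_t\ba|\le C_1L,\quad |c^\pm|_{3/2}+|\p_tc^\pm|_{1/2}\le C_1,\quad|c^\pm(0)|_{3/2}\le C_0 .
\]
The coefficients in \eqref{flux2} satisfy these bounds. Define
\begin{align*}
\cN(t)&=\sup_{[0,t]}\big(\|V\|_0+|\psi|_0+\rs|\nabla'\psi|_0\big),&
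\cI&=\cN(0)+\rs|R(0)|_0+|\varpi(0)|_0,\\
\cS&=\|F\|_0+|g^\pm|_0+\rs|D_tR|_0+|D_t\varpi|_0,&
\cA(t)&=\int_0^t(L\cN+\cS).
\end{align*}

\begin{theorem}\label{linthm}
If $V\in H^2((0,T)\times\Omega)$ and $\psi\in H^3((0,T)\times\Sigma)$ satisfy \eqref{lin} and \eqref{linbc}, then
\[
\cN(t)^2\le C_0\cI^2+C_1\cA(t)^2+C_0\sup_{\tau\le t}\Big|\int_0^\tau\!\!\int_\Sigma e\Big| .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{linthm}}

Write $\cG$ for any quantity of the form $C_0\cI+C_1\cA$. By Young's inequality, terms bounded by $\cG(\cN+\cG)$ are harmless.

\medskip\noindent\emph{Step 1. Surface tension.}
Integration by parts gives
\begin{multline}\label{ST}
2\int_\Sigma\hh\,D_t\psi=-\frac d{dt}\int_\Sigma\big(\s\,\ba\nabla'\psi\cdot\nabla'\psi+2\s R\cdot\nabla'\psi-2\varpi\psi\big)\\
+O\big(C_1(L\cN+\cS+\rs|R|_0+|\varpi|_0)\cN\big).
\end{multline}
The transport estimate gives $\rs|R|_0+|\varpi|_0\le\cG$. In view of \eqref{energy}, it remains to bound $|\psi|_0^2$ and the integral of $\psi(c^+\cdot\dot v^++c^-\dot p^-)$ by $\cG(\cN+\cG)$.

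\medskip\noindent\emph{Step 2. Derivatives along the field.}
Take the scalar product of the $\dot v$-equation in \eqref{lin} with $H$, and eliminate $\nabla^\Phi\cdot\dot v$ from the $\dot H$-equation. This yields
\[
B\dot p=-\rho H\cdot D_t\dot v+H\cdot F_v,\qquad B\dot v=D_t\dot H-\lambda H D_t\dot p+HF_p-F_H .
\]
We abbreviate these identities as
\begin{equation}\label{key}
B(\dot p,\dot v)=\mathsf G(U)D_tV+\mathsf G'(U)F .
\end{equation}
Also, by \eqref{id1}, every function $f$ satisfies
\begin{equation}\label{div}
\frac d{dx_1}\int_{\R^2}H_Nf\,dx'=\int_{\R^2}(Bf+\dv f)\,\p_1\Phi\,dx' .
\end{equation}

\noindent\emph{Step 3. An extension of $\psi$.}
Let $\zeta$ solve $D_t\zeta=\dot v$ with $\zeta(0)=0$. Then $\|\zeta\|_0\le C_1\cA$. By \eqref{id2} and \eqref{key}, the function $Y=B\zeta-\dot H+\lambda H\dot p$ satisfies $|D_tY|\le C_0(|Y|+|V|+|F|)$. Hence $\|B\zeta\|_0\le C_1(\cN+\cA)$. Now \eqref{div} with $f=|\zeta|^2$ and \eqref{layer} give
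\begin{equation}\label{trace}
\sup_{|x_1|\le1/K_0}\|\zeta(x_1,\cdot)\|_{L^2}^2\le C_0\|\zeta\|_0\big(\|\zeta\|_0+\|B\zeta\|_0\big)\le C_1\cA(\cN+\cA).
\end{equation}
On $\Sigma$ put $r^\pm=\psi-\zeta^\pm\cdot N$. We have $D_tr^\pm=g^\pm-\zeta^\pm\cdot D_tN$, and $|D_tN|\le C_0$ because $D_t\p_j\varphi=N\cdot\p_jv$. Thus $|r^\pm|_0\le\cG$, and \eqref{trace} gives $|\psi|_0^2\le\cG(\cN+\cG)$, as required.

Extend $r^\pm$ to $\Lambda\cap\Omega^\pm$ by solving $Br=0$ at each time. By \eqref{id2} we also have $BD_tr=0$. So \eqref{div} bounds the $L^2(\R^2)$ norms of $r$ and $D_tr$, on each plane of the layer, by their norms on $\Sigma$. Consequently $Z=(\zeta,r)$ satisfies, in $\Lambda$,
\begin{equation}\label{Z}
\|Z\|_{L^\infty_{x_1}L^2_{x'}}+\|BZ\|_{L^2}\le C_1(\cN+\cA),\qquad\|D_tZ\|_{L^2}\le C_1(\cN+\cA+\cS).
\end{equation}

\noindent\emph{Step 4. The critical boundary term.}
Since $\psi=(N,1)\cdot Z^\pm$ on $\Sigma$, we can write
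\[
\psi(c^+\cdot\dot v^++c^-\dot p^-)=\sum_\pm H_N\,(\bb^\pm Z^\pm)\cdot(\dot p,\dot v)^\pm .
\]
The matrices $\bb^\pm$ are products of $c^\pm$, $(N,1)$ and $1/H_N$, so they obey the same bounds as $c^\pm$. Extend them to $\Omega^\pm$ as $\bb=\chi(2K_0x_1)\lift\bb^\pm$. By \eqref{lift},
\[
\|\bb\|_{L^\infty}+\|D\bb\|_{L^2_{x_1}L^\infty_{x'}}\le C_1,\qquad \|\bb(0)\|_{L^\infty}\le C_0 .
\]
Put $P=\mathsf G^\top\bb Z$. By \eqref{div} and \eqref{key}, the integral to be estimated equals
\[
\sum_\pm\mp\int_0^t\!\!\int_{\Omega^\pm}\Big\{\big(B(\bb Z)+\dv\,\bb Z\big)\cdot(\dot p,\dot v)+\bb Z\cdot\mathsf G'F+P\cdot D_tV\Big\}\,d\mu .
\]
By \eqref{Z}, the first two terms contribute at most $C_1\cA(\cN+\cA)$. In addition $\|D_tP\|_0\le C_1(\cN+\cA+\cS)$ and $\|P(0)\|_0\le C_0\cI$, whence $\|P\|_0\le\cG$. We integrate the last term by parts along $D_t$, which is tangent to $\Sigma$, and obtain the bound $\cG(\cN+\cG)$. \qed

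\subsection{Difference of Two Solutions}

\begin{proposition}\label{diff}
Let $(\hat U,\hat\varphi)$ be a second solution, not necessarily smooth, with coefficient $\hat\s\in[0,1]$. Suppose that both solutions are nondegenerate with constant $K_0$ and satisfy $E_3+L+|\varphi|_4\le K$. Then $W=U-\hat U$ and $\psi=\varphi-\hat\varphi$ satisfy on $[0,T]$
\[
\|W\|_0+|\psi|_0\le C(K_0,K)\big(\|W(0)\|_0+|\psi(0)|_1+|\s-\hat\s|\big).
\]
\end{proposition}

\begin{proof}
Let $V=W-(\lift\psi)\,\p_1^{\hat\Phi}\hat U$. From $\p_i^\Phi-\p_i^{\hat\Phi}=-(\p_i^\Phi\lift\psi)\,\p_1^{\hat\Phi}$ we obtain \eqref{lin} with
\[
F=-\sum_i\big(A_i(U)-A_i(\hat U)\big)\p_i^{\hat\Phi}\hat U-(\lift\psi)\sum_iA_i(U)\p_i^\Phi\p_1^{\hat\Phi}\hat U .
\]
As $\|\lift\psi\|_{L^2\cap L^3}\lesssim|\psi|_0$, we have $\|W\|_0+\|F\|_0\lesssim\cN$.

The jump relations \eqref{jumps} hold with $[\p_1\hat U]$ in place of $[\p_1U]$. In $\hh$ we have $R=0$,
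\[
\ba=\int_0^1\mathfrak f'(\nabla'\hat\varphi+\theta\nabla'\psi)\,d\theta,\qquad\varpi=(\s-\hat\s)\cH(\hat\varphi),\qquad |\varpi|_0+|D_t\varpi|_0\lesssim|\s-\hat\s| .
\]
Subtracting the two equations \eqref{Pc} gives $g^\pm=\psi\,N\cdot\p_1\hat v^\pm+W_v'\cdot\nabla'\psi$. Now $[\dot v]$ is parallel to $\hat H=H-W_H$. So \eqref{flux} and \eqref{cancel} yield \eqref{linbc} with
\[
e=-\hh\,g^++O(|\psi||W||V^-|).
\]
The quantity $\cN$ is bounded. Interpolating with the bounds on $\|W\|_3$ and $|\psi|_4$, we get
\[
\|(W,V)\|_{L^4(\Sigma)}\lesssim\cN^{2/3},\qquad\|\nabla'\psi\|_{L^4}\lesssim\cN^{5/8},\qquad\rs\|\nabla'^2\psi\|_{L^4}\lesssim\cN^{1/2}.
\]
It follows that $|g^\pm|_0+\rs|g^+|_1\lesssim\cN$. After one integration by parts, $|\int_\Sigma e|\lesssim\cN(\cN+|\s-\hat\s|)$. Theorem \ref{linthm} and Gr\"onwall's inequality finish the proof.
\end{proof}

\section{High-Order Estimate}\label{s4}

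The aim of this section is the following estimate, in which no derivative is lost.

\begin{theorem}\label{high}
Let $m\ge3$ and $0\le\s\le1$. Let $(U,\varphi)$ be a smooth solution on $[0,T]$, $T\le1$, nondegenerate with constant $K_0$, such that $E_3+E_{m-1}\le K$. Then
\begin{equation}\label{highest}
\bar E_m(t)\le C_0+C_1\int_0^tL\,\bar E_m .
\end{equation}
Here $C_0$ depends only on $m$, $K_0$ and a bound for $E_m(0)$, while $C_1$ depends also on $K$.
\end{theorem}

We write $\cG_m$ for any quantity of the form of the right side of \eqref{highest}. For $|\alpha|=m$ let
\[
V_\alpha=D^\alpha U-D^\alpha\Psi\,\p_1^\Phi U .
\]
Up to monomials of the kind in Lemma \ref{prod}(i), $D^\alpha\p_i^\Phi U$ equals $\p_i^\Phi D^\alpha U-(\p_i^\Phi D^\alpha\Psi)\p_1^\Phi U$, and hence equals $\p_i^\Phi V_\alpha$. So $V_\alpha$ solves \eqref{lin} with
\begin{equation}\label{Fest}
\|F\|_0\le C_1LE_m .
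\end{equation}
For $\alpha_1=0$ we denote by $\cN_\alpha$ the norm $\cN$ of the pair $(V_\alpha,\p^\alpha\varphi)$.

\subsection{Estimate of the Normal Derivatives}

\begin{proposition}\label{normal}
$\bar E_m\le C_0\sum_{\alpha_1=0}\cN_\alpha+\cG_m$.
\end{proposition}

\begin{proof}
Integration in time gives $E_{m-1}\le\cG_m$. The top-order norms of $\varphi$, and therefore $\|D^m\Psi\|_0$, are bounded by the right side of the asserted inequality. So are the tangential derivatives of $U$.

Let $\sigma=1-\chi(2K_0x_1)$. The energy identity for $\sigma V_\alpha$ has no boundary term. The last component of \eqref{lin} is a transport equation for $\dot S_\alpha$. For $|\beta|=m-1$, \eqref{id2} shows that $D_tD^\beta\dv$ is a sum of monomials as in Lemma \ref{prod}(i). Therefore
\begin{equation}\label{char}
\|\sigma V_\alpha\|_0+\|\dot S_\alpha\|_0+\|D^\beta\dv\|_0\le\cG_m\qquad(|\alpha|=m,\ |\beta|=m-1).
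\end{equation}
This controls $D^mS$ everywhere, and $D^mU$ outside $\Lambda$.

By \eqref{Pa} and \eqref{id1},
\[
\widetilde A_1\p_1U=-\p_1\Phi\sum_{i=0,2,3}A_i\p_iU,\qquad N\cdot\p_1H=\p_1\Phi\,(\dv-\nabla'\cdot H').
\]
Apply $D^\beta$ and use \eqref{layer}. In $\Lambda$ we find that
\begin{equation}\label{recover}
\p_1D^\beta U\ \text{ is a linear combination of }\ \p_iD^\beta U\ (i\ne1),\ \ D^\beta\dv,\ \ D^mS,\ \ D^m\Psi,\ \ Q .
\end{equation}
The coefficients are smooth functions of $(U,DU,D\Psi)$ bounded by $C_0$. The remainder $Q$ consists of monomials of weight $m$ with derivatives of order at most $m-1$. By Lemma \ref{prod}(i), $\|Q(0)\|_0\le C_0$ and $\|\p_tQ\|_0\le C_1LE_m$. Thus $\|Q\|_0\le\cG_m$. Induction on the number of normal derivatives completes the proof.
\end{proof}

\subsection{Estimate of the Tangential Derivatives}

Let $j\in\{0,2,3\}$, and let $f,G$ be functions on $(0,t)\times\Omega^\pm$. Then
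\begin{equation}\label{pair}
\Big|\int_0^t\!\!\int_\Sigma G\,\p_jf\Big|\le C\sup_{[0,t]}\|Df\|_0\,\Big(\|G(0)\|_0+\int_0^t\|DG\|_0\Big).
\end{equation}
Indeed, the integral equals $\mp\iint_{\Omega^\pm}(\p_1G\,\p_jf-\p_jG\,\p_1f)$, plus the values of $\int G\,\p_1f$ at the two end times if $j=0$.

\begin{proposition}\label{tang}
If $|\alpha|=m$ and $\alpha_1=0$, then $\cN_\alpha^2\le\cG_m(\cG_m+\bar E_m)$.
\end{proposition}

\begin{proof}
Let $V=V_\alpha$ and $\psi=\p^\alpha\varphi$. Applying $\p^\alpha$ to \eqref{Pb} gives \eqref{jumps} with
\[
\hh=[\p^\alpha p]=\s\nabla'\cdot(\ba\nabla'\psi+R),\qquad\ba=\mathfrak f'(\nabla'\varphi).
\]
Here $R$ is a sum of products of weight $m$ as in Lemma \ref{prod}(ii). Applying $\p^\alpha$ to \eqref{Pc} gives the first relation in \eqref{linbc} with
\[
g^\pm=\psi\,N\cdot\p_1v^\pm-\sum_{0<\beta<\alpha}\binom\alpha\beta g_\beta .
\]
By \eqref{flux2}, the last relation in \eqref{linbc} holds with $e=-\hh g^+$. Lemma \ref{prod} and \eqref{Fest} give $\cI\le C_0$ and $\cS\le C_1LE_m$.

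It remains to estimate $e$. Let $g_*$ be the part of $g^+$ formed by the terms with $|\beta|=1$. Lemma \ref{prod}(iii) and $H^{3/2}\cdot H^1\subset H^1$ give $\rs|g^+-g_*|_1\le C_1E_m$. Hence
\[
\Big|\int_\Sigma\hh\,(g^+-g_*)\Big|\le\rs|\ba\nabla'\psi+R|_0\;\rs|g^+-g_*|_1\le C_1E_m^2 .
\]
From either side, $g_*$ is the trace of a combination $G$ of the monomials $\p^{\alpha-\beta}v'\cdot\nabla'\p^\beta\Psi$, $|\beta|=1$. By Lemma \ref{prod}(i), $\|G(0)\|_0\le C_0$ and $\|DG\|_0\le C_1LE_m$. We now use the form $\hh=\p^\alpha p^+-\p^\alpha p^-$ and apply \eqref{pair}. This gives $|\iint\hh g_*|\le\bar E_m\cG_m$, and Theorem \ref{linthm} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{high}}

Propositions \ref{normal} and \ref{tang} give $\bar E_m^2\le\cG_m(\cG_m+\bar E_m)$. Young's inequality turns this into \eqref{highest}. \qed

\section{Construction of Smooth Solutions}\label{s5}

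In this section $\s>0$ is fixed, and all constants may depend on it and on the datum.

\begin{theorem}\label{smooth}
If a datum is $m$-admissible for every $m$, then \eqref{P} has a smooth solution on some interval $[0,T]$.
\end{theorem}

\subsection{The $\eps$-Regularization}

By Borel's lemma there is a smooth pair $(U^a,\varphi^a)$ whose time derivatives at $t=0$ are $(U_{(k)},\varphi_{(k)})$. Let $\mathbb L_\eps$ be obtained from $\mathbb L$ by replacing $\p_0^\Phi$ with $\p_0^\Phi\mp\eps\p_1^\Phi$ in $\Omega^\pm$. This amounts to replacing $\Phi$ with $\Phi\pm\eps t$. With $\tau_j=(\p_j\varphi,0,0)+\mathbf e_j$ for $j=2,3$, consider
\begin{subequations}\label{Reg}
\begin{alignat}{2}
&\mathbb L_\eps(U,\Phi)=(\mathbb L_\eps-\mathbb L)(U^a,\Phi^a)&\qquad&\text{in }\Omega,\label{Ra}\\
&[p]=\s\cH(\varphi),\quad[v]=0,\quad[H]\cdot\tau_j=0&&\text{on }\Sigma,\label{Rb}\\
&\p_t\varphi+\eps^2\Delta'^2(\varphi-\varphi^a)=v^+\cdot N&&\text{on }\Sigma.\label{Rc}
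\end{alignat}
\end{subequations}
The pair $(U^a,\varphi^a)$ satisfies \eqref{Reg} to infinite order at $t=0$. We consider nondegenerate states with
\begin{equation}\label{small}
\sup_\Sigma\big(|[v]|+|[H]|+|v^+\cdot N-\p_t\varphi|\big)<\eta\eps ,
\end{equation}
where $\eps$ and $\eta$ are small in terms of $K_0$. For these the boundary form satisfies
\begin{equation}\label{diss}
[(\widetilde A_1\mp\eps A_0)V\cdot V]\le-c\eps\big(|V^+|^2+|V^-|^2\big)+2\cT(V),
\end{equation}
where $\cT$ is given by \eqref{flux} with $H=H^+$.

In \eqref{flux} the vector multiplying $[\dot H]$ is orthogonal to $N$. So $\cT$ vanishes on the ten-dimensional space where $[\dot p]$, $[\dot v]$ and $[\dot H]\cdot\tau_j$ are zero. The form on the left of \eqref{diss} has ten negative and six positive eigenvalues. Thus the boundary is noncharacteristic, and \eqref{Rb} is maximal and strictly dissipative.

For functions that vanish for $t<0$, put
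\[
\|u\|_{M,\gamma}=\sum_{|\alpha|\le M}\gamma^{M-|\alpha|}\|e^{-\gamma t}D^\alpha u\|_{L^2((0,T)\times\Omega)},
\]
and define $|u|_{M,\gamma}$ similarly on $\Sigma$. We use the following classical result \cite{RM}, \cite[Chapter 9]{BS}. Consider a linear symmetric hyperbolic problem in a half-space, with $C^\infty_b$ coefficients, a uniformly noncharacteristic boundary and maximal, uniformly strictly dissipative boundary conditions. For interior and boundary sources $f,g\in H^\infty$ vanishing for $t<0$, it has a unique solution $W\in H^\infty$ vanishing for $t<0$. For large $\gamma$,
\begin{equation}\label{Kreiss}
\gamma^{1/2}\|W\|_{0,\gamma}+|W|_{0,\gamma}\le C\big(\gamma^{-1/2}\|f\|_{0,\gamma}+|g|_{0,\gamma}\big).
\end{equation}
The constants depend on the coefficients only through their Lipschitz norms and the uniformity assumptions.

\begin{lemma}\label{picard}
Fix $\eps$. Let $(U^*,\varphi^*)$ be smooth. Suppose that at a time $t_0$ it is nondegenerate, satisfies \eqref{small}, and satisfies \eqref{Reg} to infinite order. Then \eqref{Reg} has a smooth solution on some interval $[t_0,t_0+T]$ with the same time derivatives at $t_0$.
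\end{lemma}

\begin{proof}
Take $t_0=0$. We construct $(U_n,\varphi_n)=(U^*+W_n,\varphi^*+\psi_n)$, with $(W_n,\psi_n)$ vanishing for $t<0$ and $(W_0,\psi_0)=0$. Let $U_{n+1}$ solve \eqref{Ra}--\eqref{Rb} with the coefficients and $\cH$ evaluated at $(U_n,\varphi_n)$. Then let $\varphi_{n+1}$ solve \eqref{Rc} with right side $v_{n+1}^+\cdot N_n$. Put
\[
a_n=\gamma^{1/2}\|W_n\|_{M,\gamma}+|W_n|_{M,\gamma},\qquad b_n=\gamma|\psi_n|_{M,\gamma}+|(\p_t\psi_n,\Delta'^2\psi_n)|_{M,\gamma}.
\]
Then $\|D\lift\psi_n\|_{M,\gamma}\lesssim b_n$. The derivatives of $\psi_n$ in $x'$ of order at most two are $O(\gamma^{-1/2}b_n)$ in $|\cdot|_{M,\gamma}$.

Suppose that $T$ is small and that $(W_n,D\lift\psi_n,\nabla'^2\psi_n)$ is small in $W^{1,\infty}$. Apply \eqref{Kreiss} to the tangential derivatives, solve for the normal ones, and use the Moser inequalities in the weighted norms, as in \cite{M}. For \eqref{Rc} use the Fourier--Laplace transform. For $\gamma\ge\gamma_M$ this gives
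\begin{align*}
a_{n+1}&\le C_M\gamma^{-1/2}(a_n+b_n)\big(1+\|W_{n+1}\|_{W^{1,\infty}}\big)+\varrho,\\
b_{n+1}&\le C_M\big(a_{n+1}+\gamma^{-1/2}b_n\big)+\varrho .
\end{align*}
The term $\varrho$ comes from the residual of $(U^*,\varphi^*)$, and is $O(\gamma^{-k})$ for every $k$.

Take $M=4$, $\gamma$ large and $T=1/\gamma$. By induction and Sobolev embedding, the iterates remain as small as required. Keeping this $T$ and increasing $\gamma$, we then find that they are bounded for every $M$. The same estimates with $M=0$, applied to consecutive differences, give a contraction for large $\gamma$. The limit is the desired solution.
\end{proof}

\subsection{Uniform-in-$\eps$ Estimate}

\begin{lemma}\label{unif}
Let $\eps\le\eps_0(K_0)$ and $m\ge6$. Consider a smooth solution of \eqref{Reg} that is nondegenerate with constant $K_0$ and satisfies \eqref{small} and $E_{m-1}\le K$. Then $\bar E_m(t)\le C+C\int_0^t\bar E_m$, with $C=C(m,K_0,K)$ independent of $\eps$.
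\end{lemma}

\begin{proof}
Here $L$ is bounded. Proposition \ref{normal} remains valid: the source in \eqref{Ra} is smooth, and the transport field $D_t\mp\eps\p_1^\Phi$ points out of $\Omega^\pm$, so the new boundary terms in \eqref{char} have the good sign. It remains to prove Proposition \ref{tang}. Let $V=V_\alpha$ and $\psi=\p^\alpha\varphi$. Now
\begin{equation}\label{Rkin}
D_t\psi+\eps^2\Delta'^2(\psi-\p^\alpha\varphi^a)=\dot v^+\cdot N+g^+\qquad\text{on }\Sigma,
\end{equation}
where $D_t=\p_t+v'\cdot\nabla'$.

Write $\Gamma$ for the trace, from either side, of any $G$ with $\|G\|_0+\|DG\|_0\le C(1+E_m)$. This class is stable under multiplication by Lipschitz functions, and by reflection the side does not matter. Since $V=\p^\alpha U-\psi\,\p_1U$ on $\Sigma$, \eqref{pair} shows that
\begin{equation}\label{GV}
\Big|\int_0^t\!\!\int_\Sigma\Gamma\cdot V^\pm\Big|\le(1+\bar E_m)\,\cG_m .
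\end{equation}

As $\s$ is fixed, $\|D^m\nabla\Psi\|_0\le CE_m$. So $\psi=\Gamma$ if $\p^\alpha\ne\p_t^m$. If $\p^\alpha=\p_t^m$, then \eqref{Rc} gives
\[
\psi=\Gamma+\eps^2\Theta,\qquad\Theta=-\Delta'^2\p_t^{m-1}(\varphi-\varphi^a).
\]
We set $\Theta=0$ in the former case. The first two relations in \eqref{jumps} still hold. Differentiating $[H]\cdot\tau_j=0$ gives
\[
[\dot H]\cdot\tau_j=-\psi[\p_1H]\cdot\tau_j-[H_1]\p_j\psi+\Gamma,\qquad [H_1]=O(\eps).
\]
Therefore \eqref{flux} yields
\[
\cT(V)+\psi\,\dot v^+\cdot N=\hh\,\dot v^+\cdot N+\sum_\pm\big(\Gamma+O(\eps|\nabla'\psi|+\eps^2|\Theta|)\big)\cdot V^\pm .
\]
The constant in the $O$-term depends only on $K_0$. We have added $\psi\,\dot v^+\cdot N$ because it appears when we multiply \eqref{Rkin} by $\psi$ to estimate $|\psi|_0^2$. The terms with $\Gamma$ are covered by \eqref{GV}. Half of the dissipation in \eqref{diss} absorbs the $O$-terms, at the cost of $CE_m^2+C(K_0)\eps^3|\Theta|_0^2$.

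In $\hh\,\dot v^+\cdot N$ we substitute \eqref{Rkin}. The terms $\hh D_t\psi$ and $\hh g^+$ are treated as in \eqref{ST} and Proposition \ref{tang}. The new term is
\[
-\eps^2\s\int_\Sigma(\ba\nabla'\Delta'\psi+R')\cdot\nabla'\Delta'(\psi-\p^\alpha\varphi^a),\qquad R'=\Delta'\p^\alpha\mathfrak f(\nabla'\varphi)-\ba\nabla'\Delta'\psi .
\]
Every factor of highest order in $R'$ contains two derivatives in $x'$, so
\[
|R'|_0\le C\sum_{|\beta|=m}|\p^\beta\varphi|_2+CE_m .
\]
Interpolate $H^2$ between $H^1$ and $H^3$, and sum over $\alpha$. The new terms then total at most
\[
-c\,\eps^2\sum_{|\alpha|=m}|\nabla'\Delta'\p^\alpha\varphi|_0^2+C(1+E_m^2),
\]
with $c>0$ independent of $m$. Finally,
\[
|\Theta|_0\le\sum_{j=2,3}|\nabla'\Delta'\p_j\p_t^{m-1}\varphi|_0+C .
\]
Hence $C(K_0)\eps^3|\Theta|_0^2$ is absorbed for $\eps\le\eps_0(K_0)$. This gives $\sum_\alpha\cN_\alpha^2\le\cG_m(\cG_m+\bar E_m)$, and we conclude as in Theorem \ref{high}.
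\end{proof}

\subsection{Proof of Theorem \ref{smooth}}

Lemma \ref{picard} gives a solution of \eqref{Reg} near $t=0$, and $E_m(0)$ does not depend on $\eps$. Since $E_5(t)\le E_5(0)+\int_0^tE_6$, Lemma \ref{unif} with $m=6$ bounds $E_6$ and preserves nondegeneracy for a time independent of $\eps$, as long as \eqref{small} holds.

During this time $|v^+\cdot N-\p_t\varphi|\le C\eps^2$ by \eqref{Rc}. The first identity in \eqref{id3} holds on each side up to $O(\eps)$, and $[H]$ is parallel to $N$. Hence $|D_t([H]\cdot N)|\le C(|[H]|+\eps)$, and so $|[H]|\le C\eps t$. Thus \eqref{small} persists, with $\eta/2$ in place of $\eta$, on an interval $[0,T]$ independent of small $\eps$.

By induction on $m$, Lemma \ref{unif} bounds every $E_m$ there, and Lemma \ref{picard} continues the solution up to time $T$. As $\eps\to0$, a subsequence converges locally with all derivatives to a smooth solution of \eqref{P}. \qed

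\section{Proof of the Main Results}\label{s6}

\subsection{Existence and Uniqueness}\label{s61}

First let $\s>0$, and let the datum be admissible of every order. It is nondegenerate with some constant $K_0$. The inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_1\|f\|_2$ shows that $(U,DU,D\Psi)$ moves by at most $Ct^{1/2}\bar E_3(t)$ in $L^\infty$ during time $t$.

Let $k\in\{3,4\}$, and let $C_0$ be the constant of Theorem \ref{high} for $m=k$ and $2K_0$. While $\bar E_k\le2C_0$, \eqref{Lbound} gives $L\lesssim(1+|\log\s|)^{1/2}$ if $k=3$, and $L\lesssim1$ if $k=4$. Take $T$ as in Theorem \ref{main}(a), with $c_k$ small. By continuity, for $t\le2T$ a smooth solution stays nondegenerate with constant $2K_0$ and satisfies $\bar E_k\le\frac32C_0$ and $\int_0^tL\le C$. Theorem \ref{high} and Gr\"onwall's inequality then bound each $E_m$ in turn, independently of $\s$. So Theorem \ref{smooth} can be reapplied until the solution reaches time $2T$.

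Now consider a general $m$-admissible datum. Approximate it as in Lemma \ref{data}, and let $\bU_n$ be the corresponding smooth solutions. They are bounded in $X^m_{2T}$. Since $(m,\s)\ne(3,0)$, the quantities $L$ and $|\varphi_n|_4$ are bounded too. By Proposition \ref{diff} and interpolation, $\bU_n$ converges in $X^{m-1}_{2T}$. The limit $\bU$ solves \eqref{P} and has $E_m\le C$. Its top-order derivatives are weakly continuous in time.

Any solution with bounded $E_m$ has an $m$-admissible state at each time. Comparing it with the smooth approximations by Proposition \ref{diff}, and restarting, proves uniqueness in this class. Passing to the limit in the same proposition gives Theorem \ref{main}(c).

\subsection{Continuity in the Top Norm}

\begin{lemma}\label{strong}
Let $\bU_n$ be smooth, uniformly nondegenerate solutions on $[0,T']$ with $\s_n\to\s$ and $(m,\s)\neq(3,0)$. Suppose they are bounded in $X^m_{T'}$ and converge to $\bU$ in $X^{m-1}_{T'}$. Suppose also that, for $0\le j\le m$, $\p_t^j\bU_n(0)\to\p_t^j\bU(0)$ in $\mathbf H^{m-j}$ and
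\begin{equation}\label{Leb}
\frac1h\int_0^h\|\p_t^j\bU(t)-\p_t^j\bU(0)\|_{\mathbf H^{m-j}}\,dt\to0\qquad\text{as }h\to0 .
\end{equation}
Then $\bU_n$ converges in $X^m_T$ for every $T<T'$.
\end{lemma}

\begin{proof}
Put $\Upsilon(t)=\limsup_{n,k\to\infty}\|\bU_n-\bU_k\|_{X^m_t}$, a bounded nondecreasing function. Given $|\alpha|=m$, choose $j$ with $\alpha_j\ge1$. Let $f_\theta$ be the translate of $f$ by $\theta h$ in the $j$-th variable, directed away from $\Sigma$ if $j=1$. Set $M_hf=\int_0^1f_\theta\,d\theta$. Since $M_h\p_j$ is a difference quotient, $M_hD^\alpha\bU_n$ converges in $C_tL^2$ for fixed $h$. It therefore suffices to estimate $(1-M_h)D^\alpha\bU_n$.

We repeat the proofs of \eqref{char} and Proposition \ref{tang} for $\bU_n$, with $(1-M_h)D^\alpha$ in place of $D^\alpha$, also in the good unknown. We treat $D^\beta\dv$ likewise. The operator in \eqref{lin}, the relations \eqref{jumps}, and the coefficients $\ba$, $c^\pm$ are unchanged. The old sources are acted on by $1-M_h$. The only new sources are commutators with the coefficients of the principal terms, and these have the form
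\[
M_h(b\,\p_jW)-b\,M_h\p_jW=\int_0^1(\p_jb)_\theta\,(W_1-W_\theta)\,d\theta .
\]
Here $\p_jb\,W$ is one of the products already produced by Leibniz's rule in \S\ref{s4}. So every source is an average of sums of the products estimated there, with translated factors, and with one factor replaced by a difference of two translates.

Let $\omega_n(t)$ be the largest size on $[0,t]$ of such a difference, measured in $X^m$ for $\bU_n$, in $H^{1/2}$ for the derivatives of $\Psi_n$ up to order $m$, and in $L^\infty$ for $D^2\Psi_n$. The H\"older inequalities of Lemma \ref{prod} are unaffected by translating factors, and $L$ is bounded. They give $\cN+\cS\le C\omega_n$. In \eqref{pair} they give $\|Df\|_0+\|DG\|_0\le C\omega_n$.

The terms $\rs R$ and $G$ are now $O(h)$ in $L^2$, because their factors have one derivative to spare. The initial values of the unknowns tend to zero as $n\to\infty$ and then $h\to0$, by the convergence of the data and \eqref{Leb}. Comparing $\bU_n$ with a fixed smooth $\bU_k$ and then letting $k\to\infty$, we get
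\[
\limsup_{h\to0}\limsup_{n\to\infty}\omega_n(t)\le C\Upsilon(t+).
\]
Let $Z_n$ be any of the quantities estimated in \eqref{char} or in Proposition \ref{tang}. Theorem \ref{linthm} and the energy identities now yield
\[
\limsup_{n,k\to\infty}\ \sup_{[0,t]}\|Z_n-Z_k\|_{L^2}^2\le C\,\Upsilon(t+)\int_0^t\Upsilon .
\]
In \eqref{recover} the coefficients converge uniformly and $Q$ converges in $L^2$, by interpolation. Hence $\Upsilon(t)^2\le C\Upsilon(t+)\int_0^t\Upsilon$. At points of continuity of $\Upsilon$ this reads $\Upsilon\le C\int_0^t\Upsilon$. Thus $\Upsilon=0$ on $[0,T')$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\bU$ be the solution of \S\ref{s61}. Almost every time $t_0$ is a Lebesgue point of all the functions $\p_t^j\bU$ with values in $\mathbf H^{m-j}$. Approximate the state at such a time by Lemma \ref{data}, and solve both forward and backward. This is possible because \eqref{P} is invariant under $(t,v)\mapsto(-t,-v)$.

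By Lemma \ref{strong} and uniqueness, $\bU$ is of class $X^m$ on an interval around $t_0$ whose length does not depend on $t_0$. These intervals cover $[0,2T]$, which completes the proof of (a).

In particular \eqref{Leb} holds at $t=0$. By Lemma \ref{strong}, every solution is therefore an $X^m_T$-limit of smooth ones. To prove (b), replace $\bU_n$ and $\s_n$ by a smooth solution and its coefficient at distance at most $1/n$. Then apply \S\ref{s61} and Lemma \ref{strong} to the new sequence. \qed

\subsection{Proof of Corollary \ref{cor}}

The convergence and the upper bound follow from Theorem \ref{main}(b),(c) and Lemma \ref{data}. For the lower bound we return to Eulerian variables. Since $\nabla\cdot H=0$, every $\phi\in C_0^\infty((0,T)\times\R^3;\R^3)$ satisfies
\[
\iint\big\{\rho v\cdot\p_t\phi+(\rho v\otimes v-H\otimes H+qI_3):\nabla\phi\big\}\,dx\,dt=-\s\iint\cH(\varphi)\,N\cdot\phi(t,\varphi,x')\,dx'dt .
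\]
Subtract this identity for $\s=0$ from the one for $\s>0$. The solutions are uniformly Lipschitz on each side of the interface. So the difference of the left sides is at most
\[
C(\phi)\sup_{[0,T]}\big(\|U^\s-U\|_0+|\varphi^\s-\varphi|_0\big).
\]
The right side divided by $\s$ has a nonzero limit for a suitable $\phi$, unless $\cH(\varphi)\equiv0$. In that case $\int\varphi\,\cH(\varphi)\,dx'=0$ forces $\varphi\equiv0$. \qed

\appendix
\section{Approximation of the Initial Data}\label{sA}

\begin{lemma}\label{data}
Let a datum be $m$-admissible for $\s$, with $m\ge3$. There are data, admissible of every order for coefficients $\s_n>0$, such that $\p_t^j\bU_n(0)\to\p_t^j\bU(0)$ in $\mathbf H^{m-j}$ for $0\le j\le m$. Here $\s_n=\s$ if $\s>0$, and $\s_n\to0$ if $\s=0$.

If $\s=0$ and the datum is in $H^\infty$, then for each small $\s'>0$ there is a datum, $m$-admissible for $\s'$, at distance $O(\s')$ in every Sobolev norm. It can be chosen divergence free if the given one is.
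\end{lemma}

\begin{proof}
\emph{Step 1. Corrections of order $k$.} Suppose that $[v_0]=[H_0]=0$, and let $\mathcal M=-A_0^{-1}\widetilde A_1$ on $\Sigma$ at $t=0$. This matrix is diagonalizable. Its range is $\mathcal R=\{X:N_0\cdot X_H=0,\ X_S=0\}$, on which it is invertible. By induction on $k\geq 1$,
\[
U_{(k)}=\mathcal M^k\p_1^kU_0+\cdots\qquad\text{on each side of }\Sigma .
\]
The omitted terms and $\varphi_{(k)}$ depend only on $\varphi_0$ and the traces of $\p_1^jU_0$ with $j<k$. Given $b\in\mathcal R$, add
\begin{equation}\label{corr}
\frac{x_1^k}{k!}\,\lift(\mathcal M^{-k}b)
\end{equation}
to $U_0$ on one side. This changes the trace of $U_{(k)}$ by $b$ and leaves those of lower order unchanged. For $1\le k\le m-1$ the $H^m$ norm of \eqref{corr} is $O(|b|_{m-k-1/2})$. For $k=0$ we add $\lift b$, with no restriction on $b$.

If \eqref{Pb} holds to order $k-1$, then the first identity in \eqref{id3}, differentiated $k-1$ times, gives $N_0\cdot[H_{(k)}]=0$. So the defect in \eqref{Pb} at order $k$ lies in $\mathcal R$, and a correction in $\Omega^-$ removes it.

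\medskip\noindent\emph{Step 2. The case $\s=0$.} Approximate $(U_0,\varphi_0)$ in $H^m\times H^m$ by smooth data, and remove the defects of orders $k=0,\dots,m-1$ in turn. By the continuity of the formal derivatives and the trace theorem, these defects tend to zero in $H^{m-k-1/2}(\Sigma)$. So the corrected data still converge.

For a fixed smooth compatible datum, repeat the corrections with a small coefficient $\s'$. They are now $O(\s')$ in every Sobolev norm. Choosing $\s_n$ small enough makes both these corrections and the norms $\sqrt{\s_n}\,|\nabla'\varphi^n_{(k)}|_{m-k}$ tend to zero.

To preserve the divergence, suppose that \eqref{corr} prescribes the tangent vector $w$ as the trace of $\p_1^k$ of the magnetic correction. Replace that correction by the field $\widetilde H$ defined by
\[
\p_1\Phi_0\,\widetilde H'=\p_1\mathcal P,\qquad \widetilde H\cdot N_0=-\nabla'\cdot\mathcal P,\qquad\mathcal P=\frac{x_1^{k+1}}{(k+1)!}\,\chi(x_1)\,w' .
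\]
It has the same traces up to order $k$, and it is divergence free by \eqref{id1}. At order $k=0$ no magnetic correction is needed.

\medskip\noindent\emph{Step 3. The case $\s>0$.} We know that $\varphi_{(k)}\in H^{m-k+1}$ for $k\le m$. For $k\le m-1$ the compatibility condition for the pressure is an elliptic equation for $\varphi_{(k)}$, with principal part $\mathfrak f'(\nabla'\varphi_0):\nabla'^2$ and right side in $H^{m-k-1/2}$. Hence $\varphi_{(k)}\in H^{m-k+3/2}$ for these $k$.

Let $\varphi^n_{(k)}$, $k\le m$, be mollifications of $\varphi_{(k)}$, and take smooth $U_0^n\to U_0$ in $H^m$. For $k=0,\dots,m-1$ make two corrections of order $k$. First correct the trace of $v_{1(k)}^+$ so that \eqref{Pc} produces exactly $\varphi^n_{(k+1)}$. Then remove the defect in \eqref{Pb}. Both defects tend to zero in $H^{m-k-1/2}(\Sigma)$, by the trace theorem and the convergence of $\varphi^n_{(i)}$ in the spaces just described. This gives the required convergence.

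\medskip\noindent\emph{Step 4. Higher orders.} For $k\ge m$ use $x_1^k\chi(x_1/\delta_k)\mathcal M^{-k}b/k!$ in place of \eqref{corr}. Choose $\delta_k$ so small that its $H^k$ norm is at most $2^{-k}/n$. The sum of these corrections converges in $H^\infty$, is $O(1/n)$ in $H^m$, and does not change $\varphi_{(0)},\dots,\varphi_{(m)}$. The resulting data are compatible to every order.
\end{proof}

\end{document}
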